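# Long-Range Order in Twisted Line Liquids

Claude

*Autonomous unpublished manuscript*

We determine when a liquid of unbroken lines removes the Landau-Peierls instability of the helical or layered medium that contains it. In harmonic elasticity it does so if and only if the lines carry a nonzero mean flux directed along the pitch axis. For axial flux we go beyond perturbation theory. We prove that a class of local, rotationally invariant, fully nonlinear elastic free energies has Bragg peaks along a single line at low temperature. For the flux-free liquid of Kamien and Lubensky we correct the elastic constants and show that no tipping energy stabilizes the harmonic cholesteric.

## 1. Introduction and Summary

Liquids of lines that cannot end arise in superconductors [1] and in nematic polymers [2]. A chiral example is obtained by melting the twist-grain-boundary (TGB) phase [3], whose screw dislocations then follow a cholesteric director. Kamien and Lubensky [4] studied this twisted line liquid at harmonic order. They found that the lines shift the elastic constants but preserve the Landau-Peierls instability [5]. They also considered a non-analytic tipping energy in a toy model, and suggested that rotational invariance always destabilizes the TGB phase unless long-ranged forces are present.

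Later work treated the pitch of polymer cholesterics [6], conical and twisted hexatic phases [7], and the nonlinear smectic elasticity of the helix [8]. The familiar ways of stabilizing one-dimensional order rely on an applied field or crystal anisotropy [9], or on an elastic network [10]. The closest precedent for our work is the longitudinal ferroelectric smectic, whose undulations couple to the polarization [11]. The idea that the resulting bound charge can stiffen layers belongs to that subject. The harmonic mechanism below is its analog, with line conservation in place of electrostatics.

We obtain three results.

1. **No flux.** Keep the Frank energy harmonic, but replace the line energy of [4] by an arbitrary functional of the mismatch between lines and director. Phase correlations then decay at least as fast as in the bare cholesteric. For every convex line energy, including that of [4], the long-wavelength moduli are exactly those of the bare cholesteric. This corrects the moduli given in [4].

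2. **A criterion.** In the general harmonic elasticity of a layered line liquid, order is long ranged if and only if the mean flux is nonzero and parallel to the pitch axis. An oblique flux does not suffice. We solve a conical line liquid that has such order. Its Bragg intensity vanishes as $|\Phi|^{2\eta}$, where $\Phi$ is the flux and $\eta$ is the Caillé exponent at zero flux.

3. **A nonlinear theorem.** With axial flux, long-range order holds rigorously in the full Gibbs measure, for a class of local free energies that allows any rotationally invariant anharmonicity near the ground states. Neither the period, the axis nor the flux is imposed. The order is purely one-dimensional.

The last result shows that locality and rotational invariance do not imply the Landau-Peierls instability. Its proof adapts the use of null Lagrangians to convexify crystal energies [12,13] and applies the Brascamp-Lieb inequality [14]. We know of no earlier nonperturbative result of this kind for a layered fluid.

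Section 2 sets up the models. Sections 3, 4 and 5 establish the three results in turn.

## 2. Formulation of the Models

The lines are described by their tangent density $\mathbf m$, which obeys $\nabla\cdot\mathbf m=0$. The free energy of [4] is

$$F=\frac A2\int d^3r\,|\mathbf m-\rho_0\mathbf n|^2+F_n,\tag{2.1}$$

$$F_n=\frac12\int d^3r\left[K_1(\nabla\cdot\mathbf n)^2+K_2(\mathbf n\cdot\nabla\times\mathbf n-k_0)^2+K_3|\mathbf n\times(\nabla\times\mathbf n)|^2\right].\tag{2.2}$$

We write

$$\mathbf n_0=(0,\sin k_0x,\cos k_0x),\qquad \mathbf e=(0,\cos k_0x,-\sin k_0x).\tag{2.3}$$

The ground state is $\mathbf n=\mathbf n_0$, $\mathbf m=\rho_0\mathbf n_0$. The average of $\mathbf m$ over a period vanishes.

The lines may instead twist on a cone. Give the host an orthonormal triad $\mathbf e_1,\mathbf e_2,\mathbf N=\mathbf e_2\times\mathbf e_1$, with twist vector $\tau_i=\mathbf e_2\cdot\partial_i\mathbf e_1$. Let the lines prefer the direction $\mathbf n=\cos\alpha\,\mathbf N+\sin\alpha\,\mathbf e_1$. With a host energy of the type used in [7,8],

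$$F=\frac12\int d^3r\left[J|\boldsymbol\tau-k_0\mathbf N|^2+K|\nabla\mathbf N|^2+A|\mathbf m-\rho_0\mathbf n|^2\right].\tag{2.4}$$

This energy is local, rotationally invariant and nonnegative. It vanishes for $\mathbf N=\hat{\mathbf x}$, $\mathbf e_1=\mathbf n_0$, $\mathbf e_2=\mathbf e$ and $\mathbf m=\rho_0\mathbf n$. This ground state carries a flux $\Phi=\rho_0\cos\alpha$ along a spontaneously chosen axis.

On scales longer than the period, the slow variables of a layered line liquid are the layer phase $\phi$ and the coarse-grained flux $\mathbf b$. As in [4], we exclude defects of the layering. The general elastic free energy is then

$$F=\int d^3r\,[W(z)+\text{terms with gradients of }z],\qquad z=(\mathbf v,\mathbf b),\quad\mathbf v=\nabla\phi,\quad\nabla\cdot\mathbf b=0.\tag{2.5}$$

Here $W$ is invariant under simultaneous rotations of $\mathbf v$ and $\mathbf b$. We assume that its minima form a single orbit $\mathcal O$, consisting of the rotations of $(k_0\hat{\mathbf x},\mathbf b_0)$, and that $W=0$ there. We also assume that the Hessian on $\mathcal O$ has no null vectors other than rotations.

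We use a periodic box of volume $V=L^3$ and set $k_B=1$. The stiffness $\epsilon(\mathbf q)$ of a field $X=\sum X_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ is defined by $F=\frac V2\sum\epsilon(\mathbf q)|X_{\mathbf q}|^2$, after minimization over all other fields. In a harmonic theory, $\langle|X_{\mathbf q}|^2\rangle=T/V\epsilon(\mathbf q)$.

We need two facts from [14]. First, marginals of a log-concave weight are log-concave (Prékopa's theorem). Second, suppose that $F(y)-\frac12y\cdot\mathcal Ay$ is convex on $\mathbb R^n$ for a positive definite matrix $\mathcal A$. Then, for the weight $e^{-F/T}$,

$$\operatorname{Var}X\le T\,\langle\nabla X\cdot\mathcal A^{-1}\nabla X\rangle.\tag{2.6}$$

## 3. Long-wavelength Elasticity without Flux

Put $\delta\mathbf n=f\hat{\mathbf x}+g\mathbf e$. To quadratic order the Frank energy is

$$F_2=\frac12\int d^3r\left\{K_1(\partial_xf+\mathbf e\cdot\nabla g)^2+K_2(\partial_xg-\mathbf e\cdot\nabla f)^2+K_3\left[(\mathbf n_0\cdot\nabla f)^2+(k_0f+\mathbf n_0\cdot\nabla g)^2\right]\right\}.\tag{3.1}$$

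We consider

$$F=F_2[\delta\mathbf n]+U[\delta\mathbf m-\rho_0\delta\mathbf n],\qquad\nabla\cdot\delta\mathbf m=0,\tag{3.2}$$

with the uniform part of $g$ held fixed and with a short-distance cutoff that admits the waves constructed below. The functional $U$ is arbitrary, provided the Gibbs weight is normalizable. It may contain the $\vartheta^2\log(1/\vartheta)$ energy of a dislocation tipped by an angle $\vartheta$, and it may have any range.

We first show that the soft mode of a cholesteric can be made exactly free of splay at no leading cost. Set $k_0=1$ and take a Bloch wave $e^{i\mathbf q\cdot\mathbf r}(f(x),g(x))$, with $f$ and $g$ periodic. By screw symmetry we may take $\mathbf q=(q_x,p,0)$. Let

$$s=\sin x,\qquad c=\cos x,\qquad D=\frac d{dx}+iq_x,\qquad\delta=|q_x|+p^2,$$

and let $\|\cdot\|$ be the root mean square over a period. The quadratic form (3.1) becomes

$$E=K_1\|Df+ipcg\|^2+K_2\|Dg-ipcf\|^2+K_3\left(\|psf\|^2+\|f+ipsg\|^2\right).\tag{3.3}$$

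We normalize the mean of $g$ to one, and consider

$$g=1-\tfrac14p^2\cos2x,\qquad f=-ip\,D^{-1}(cg).\tag{3.4}$$

The inverse is regular at small $q$ because $cg$ has only odd harmonics. The splay vanishes identically, and $f=-ips+O(p\delta)$. Since $g'=p^2sc$,

$$Dg-ipcf=iq_x+O(p^2\delta),\qquad f+ipsg=O(p\delta),\qquad psf=-ip^2s^2+O(p^2\delta).$$

The mean of $s^4$ is $3/8$, so this wave has energy

$$\epsilon_+=K_2q_x^2+\tfrac38K_3p^4+O(p^2\delta^2).$$

Now let $\epsilon_-\le\epsilon_+$ be the minimum of (3.3) over all normalized waves. For the minimizer, the two functions

$$a=f+ipsg,\qquad t=Dg-ipcf=Dg-p^2scg-ipca$$

have norm $O(\delta)$. On functions of zero mean $\|D^{-1}\|\le2$, so the second equation gives $\|g-1\|=O(\delta)$. Hence the mean of $t$ is $iq_x+O(p\delta)$, and $psf=-ip^2s^2+O(p\delta)$. These two terms alone give

$$\epsilon_-\ge K_2q_x^2+\tfrac38K_3p^4-O(p\delta^2).$$

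Restoring $k_0$, we have

$$\epsilon_\pm(\mathbf q)=\left[K_2q_x^2+\frac{3K_3}{8k_0^2}q_\perp^4\right][1+O(q)].\tag{3.5}$$

For $\epsilon_-$ this is Lubensky's result [15]. What we need is that the splay-free wave attains it.

Let $\mathcal S$ be the space of real fields spanned by the waves (3.4) with $0<q<\Lambda\ll k_0$. Decompose

$$\delta\mathbf n=\mathbf h+\delta\mathbf n',\qquad\delta\mathbf m=\rho_0\mathbf h+\delta\mathbf m',$$

where $\mathbf h\in\mathcal S$ and $\delta\mathbf n'$ is orthogonal to $\mathcal S$ with respect to $F_2$. Because $\nabla\cdot\mathbf h=0$, the constraint on $\delta\mathbf m'$ does not involve $\mathbf h$. Moreover,

$$F=F_2[\mathbf h]+F_2[\delta\mathbf n']+U[\delta\mathbf m'-\rho_0\delta\mathbf n'].\tag{3.6}$$

Thus $\mathbf h$ is exactly Gaussian, with stiffness $\epsilon_+$, and is independent of all the other variables.

Let $g_0$ be the part of $g$ with $0<q<\Lambda$. The other variables contribute a factor of modulus at most one to its phase correlation. For every $U$, therefore,

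$$\left|\left\langle e^{i[g_0(\mathbf r)-g_0(0)]}\right\rangle\right|\le\exp\left[-\frac TV\sum_{0<q<\Lambda}\frac{1-\cos\mathbf q\cdot\mathbf r}{\epsilon_+(\mathbf q)}\right].\tag{3.7}$$

Take $L\to\infty$ and $\mathbf r\perp\hat{\mathbf x}$. The correction in (3.5) contributes a bounded amount to the exponent. Integrating first over $q_x$, we find that the right side is at most a constant times $r^{-2\eta}$, where

$$\eta=\frac{k_0T}{2\pi\sqrt{6K_2K_3}}.\tag{3.8}$$

This is the exponent of the bare cholesteric. No choice of $U$ produces long-range order, or even the $\sqrt{\log L}$ variance of the toy model in [4].

If $U$ is convex, integrating out $\delta\mathbf m$ leaves $F_2$ plus a convex functional. Then (3.6) and (2.6) give

$$\frac T{\epsilon_+(\mathbf q)}\le V\operatorname{Var}g_{\mathbf q}\le\frac T{\epsilon_-(\mathbf q)}.\tag{3.9}$$

So (3.5) is the exact long-wavelength elasticity, and the penetration depth is given by $\lambda^2=3K_3/8K_2k_0^2$, independently of the lines.

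Equation (3.8) of [4] contains two further terms. Its bending term $K_2/8k_0^2$ is removed by the second harmonic in (3.4). Its compression term $A\rho_0^2/3k_0^2$ can be excluded directly: a helix of any uniform pitch has $\nabla\cdot\mathbf n=0$, so the lines follow it at no cost.

## 4. Rotational Symmetry and the Flux Criterion

We now expand the general energy (2.5) to harmonic order. The Landau-Peierls mode is a slowly varying rotation of the ground state. We must decide whether such a rotation can respect $\nabla\cdot\mathbf b=0$.

Take $\delta\phi=\phi_1\sin\mathbf q\cdot\mathbf r$ and

$$\delta\mathbf b=(\boldsymbol\Omega\times\mathbf b_0)\cos\mathbf q\cdot\mathbf r,\qquad\boldsymbol\Omega=\frac{\phi_1}{k_0}\hat{\mathbf x}\times\mathbf q_\perp+\omega\hat{\mathbf x}.\tag{4.1}$$

Since $\boldsymbol\Omega\times k_0\hat{\mathbf x}=\phi_1\mathbf q_\perp$, the variation $\delta z$ is an infinitesimal rotation plus a compression of amplitude $q_x\phi_1$. It costs $O(q_x^2\phi_1^2)$ in $W$.

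The constraint reads $\mathbf q\cdot(\boldsymbol\Omega\times\mathbf b_0)=0$. If $\mathbf b_0=0$, it holds with $\omega=0$. If $\hat{\mathbf x}\times\mathbf b_0\ne0$, the coefficient of $\omega$ is $\mathbf q_\perp\cdot(\hat{\mathbf x}\times\mathbf b_0)$. There is then a solution $\omega=O(q\phi_1)$ whenever $|q_x|\le q_\perp$ and $\mathbf q_\perp$ lies within $45^\circ$ of $\hat{\mathbf x}\times\mathbf b_0$.

All components of $\delta z$ are in phase, so quadratic terms with one gradient of $z$ average to zero. Terms with more gradients cost $O(q^4\phi_1^2)$. In both cases, throughout this wedge of wavevectors,

$$\epsilon(\mathbf q)\le\text{const}\,(q_x^2+q_\perp^4).\tag{4.2}$$

The integral of $1/\epsilon$ over the wedge diverges at least logarithmically, and there is no long-range order.

The remaining case is $\mathbf b_0=\Phi\hat{\mathbf x}$ with $\Phi\neq0$. The function $W$ depends only on $|\mathbf v|$, $|\mathbf b|$ and $\mathbf v\cdot\mathbf b$, so its Hessian separates into axial and transverse parts. The transverse part vanishes on rotations and is therefore a perfect square. Thus

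$$W_2=\frac B2\delta v_x^2+\frac{(\delta b_x-\gamma\,\delta v_x)^2}{2\chi_\parallel}+\frac{|\delta\mathbf b_\perp-\Phi\,\delta\mathbf v_\perp/k_0|^2}{2\chi_\perp},\tag{4.3}$$

with $B,\chi_\parallel,\chi_\perp>0$. The $\chi$'s are the flux susceptibilities at fixed layers. Setting $\delta\mathbf v=i\mathbf q\,\delta\phi$ and minimizing subject to $\mathbf q\cdot\delta\mathbf b=0$ gives

$$\epsilon(\mathbf q)=Bq_x^2+\frac{(\gamma q_x^2+\Phi q_\perp^2/k_0)^2}{\chi_\parallel q_x^2+\chi_\perp q_\perp^2}.\tag{4.4}$$

This is homogeneous of degree two and positive in every direction. The gradient terms give only relative corrections $O(q)$, so the phase variance is finite.

*Harmonic order is therefore long ranged exactly when the flux is nonzero and axial.* In that case rotational invariance fixes the tilt modulus, the coefficient of $q_\perp^2$ at $q_x=0$, to be $\Phi^2/k_0^2\chi_\perp$.

We can verify (4.4) in the model (2.4) without assuming (2.5), and also follow the limit $\Phi\to0$. Write $\mathbf N=\hat{\mathbf x}+\boldsymbol\nu$ and $\mathbf e_1=\mathbf n_0+g\mathbf e-(\boldsymbol\nu\cdot\mathbf n_0)\hat{\mathbf x}$, and put $\mathbf w=\nabla_\perp g-k_0\boldsymbol\nu$. To linear order,

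$$\boldsymbol\tau-k_0\mathbf N=\hat{\mathbf x}\,\partial_xg+\mathbf w,\qquad d\equiv\nabla\cdot\delta\mathbf n=\cos\alpha\,\nabla\cdot\boldsymbol\nu+\sin\alpha\,(\mathbf e\cdot\mathbf w-\mathbf n_0\cdot\partial_x\boldsymbol\nu).$$

Minimization over $\delta\mathbf m$ cancels the transverse part of $\rho_0\delta\mathbf n$ and leaves the longitudinal part. A Bloch wave with harmonics at $\mathbf q_j=\mathbf q+jk_0\hat{\mathbf x}$ then has

$$E=\sum_j\left[Jq_{j,x}^2|g_j|^2+J|\mathbf w_j|^2+Kq_j^2|\boldsymbol\nu_j|^2+A\rho_0^2\frac{|d_j|^2}{q_j^2}\right].\tag{4.5}$$

At small $q$ this is at least a constant times

$$Y^2=q_x^2|g_0|^2+|\mathbf w_0|^2+q^2|\boldsymbol\nu_0|^2+\sum_{j\ne0}j^2\left(|g_j|^2+|\boldsymbol\nu_j|^2\right).$$

Dropping terms of size $O(qY)$ inside the squares therefore makes a relative error $O(q)$, uniformly in $\alpha$. One such term is $q_x\boldsymbol\nu_0=q_x(i\mathbf q_\perp g_0-\mathbf w_0)/k_0$.

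Let $\boldsymbol\nu'$ be the periodic part of $\boldsymbol\nu$ with its mean replaced by $-\mathbf w_0/k_0$, and let $A'=A\rho_0^2\sin^2\alpha$. To this accuracy the line energy in (4.5) is

$$A\left|\hat{\mathbf q}\cdot(\Phi\boldsymbol\nu_0+\rho_0\sin\alpha\,\mathbf P)\right|^2+A'\sum_{j\ne0}|(\boldsymbol\nu'\cdot\mathbf n_0)_j|^2,\tag{4.6}$$

where $\mathbf P$ is the period average of $g\mathbf e-(\boldsymbol\nu\cdot\mathbf n_0)\hat{\mathbf x}$. At fixed $\mathbf P$, the odd and even harmonics decouple.

By the Schwarz inequality, the cheapest odd fields are $g=2\mathbf P_\perp\cdot\mathbf e$ and $\boldsymbol\nu=-P_x\mathbf n_0$. They contribute nothing to the sum in (4.6), and their host energy is

$$2Jk_0^2|\mathbf P_\perp|^2+(J+K)k_0^2|P_x|^2.$$

Among the even fields, $\mathbf w_0$ couples only to one circular component of each of $\boldsymbol\nu_{\pm2}$. If that component contributes $y$ to $(\boldsymbol\nu'\cdot\mathbf n_0)_{\pm1}$, it costs $2(J+4K)k_0^2|y|^2$. Eliminating it replaces $J|\mathbf w_0|^2$ by $J_*|\mathbf w_0|^2$, where

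$$J_*=J+\frac{A'(J+4K)}{A'+2(J+4K)k_0^2}.$$

Minimizing next over $\mathbf P$, we obtain

$$E=Jq_x^2|g_0|^2+J_*|i\mathbf q_\perp g_0-k_0\boldsymbol\nu_0|^2+Kq_\perp^2|\boldsymbol\nu_0|^2+\frac{\Phi^2|\mathbf q_\perp\cdot\boldsymbol\nu_0|^2}{\chi_\parallel q_x^2+\chi_0q_\perp^2},$$

$$\chi_\parallel=\frac1A+\frac{\rho_0^2\sin^2\alpha}{(J+K)k_0^2},\qquad\chi_0=\frac1A+\frac{\rho_0^2\sin^2\alpha}{2Jk_0^2}.\tag{4.7}$$

A last minimization, over $\boldsymbol\nu_0$, gives

$$\epsilon(\mathbf q)=\left[Jq_x^2+\frac{J_*\Gamma\,q_\perp^2}{J_*k_0^2+\Gamma}\right][1+O(q)],\qquad\Gamma=Kq_\perp^2+\frac{\Phi^2q_\perp^2}{\chi_\parallel q_x^2+\chi_0q_\perp^2}.\tag{4.8}$$

At fixed $\Phi\ne0$ this reproduces (4.4), with $B=J$, $\gamma=0$ and $\chi_\perp=\chi_0+\Phi^2/J_*k_0^2$.

For small flux, replacing the last term of $\Gamma$ by $\Phi^2/\chi_0$ changes $\epsilon$ by $O(\Phi^2q_x^2)$. Hence

$$\epsilon=\left[Jq_x^2+\frac{\Phi^2}{\chi_0k_0^2}q_\perp^2+\frac K{k_0^2}q_\perp^4\right][1+O(q+\Phi^2)].$$

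Both errors contribute bounded amounts to the variance, so

$$\langle g_0^2\rangle=\frac{k_0T}{4\pi\sqrt J}\int_0^\Lambda\frac{dq_\perp}{\sqrt{Kq_\perp^2+\Phi^2/\chi_0}}+O(1)=2\eta\log\frac{\rho_0}{|\Phi|}+O(1).\tag{4.9}$$

Here $\eta=k_0T/8\pi\sqrt{JK}$ is the Caillé exponent of (2.4) at zero flux. The harmonic Bragg intensity $e^{-\langle g_0^2\rangle}$ thus scales as $|\Phi|^{2\eta}$.

## 5. Stabilization beyond Harmonic Order

The anharmonic terms required by rotational invariance change the long-wavelength elasticity of smectics [16] and of polymer nematics [17]. A harmonic calculation therefore does not settle the question, and we now give a proof that uses no expansion.

Choose units with $k_0=\Phi=1$, so that $\mathcal O=\{(\mathbf N,\mathbf N):|\mathbf N|=1\}$. Take

$$F=\int d^3r\left[W(z)+\frac\kappa2|\nabla^2z|^2\right],\qquad\kappa>0.\tag{5.1}$$

The second term is a local, isotropic regulator. Call a rotationally invariant $W$ *admissible* if it has two properties:

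- It vanishes on $\mathcal O$ and is at least a positive constant times $\operatorname{dist}(z,\mathcal O)^2$.
- For some positive $\theta,\mu,M$, the function $G=W+\theta\,\mathbf v\cdot\mathbf b$ satisfies

$$\mu\le\operatorname{Hess}G\le M\quad\text{on }\mathbb R^6.\tag{5.2}$$

By (5.2) we mean that $G-\frac\mu2|z|^2$ is convex and $G-\frac M2|z|^2$ is concave. The function $W$ itself cannot be convex, since its minima form a sphere.

An example is

$$W_0=\tfrac12|\mathbf v-\mathbf b|^2+\left(\sqrt{1+|\mathbf y|^2}-\sqrt2\right)^2,\qquad\mathbf y=\tfrac12(\mathbf v+\mathbf b).\tag{5.3}$$

It lies between two positive multiples of $\operatorname{dist}(z,\mathcal O)^2=\frac12|\mathbf v-\mathbf b|^2+2(|\mathbf y|-1)^2$. Furthermore,

$$W_0+\mathbf v\cdot\mathbf b=\tfrac12|z|^2+|\mathbf y|^2+3-2\sqrt2\sqrt{1+|\mathbf y|^2}.$$

The Hessian of $\sqrt{1+|\mathbf y|^2}$ lies between 0 and 1, and $|\delta\mathbf y|^2\le\frac12|\delta z|^2$. So (5.2) holds with $\theta=1$, $\mu=2-\sqrt2$ and $M=2$.

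Admissibility places no restriction on the energy near its minima. *Every twice continuously differentiable $W$ that satisfies the assumptions of Section 2, with nonzero axial flux, coincides near $\mathcal O$ with an admissible function.*

To prove this, first interpolate invariantly between $W$ and $W_0$ outside a small neighborhood of $\mathcal O$. We may then assume that $W$ has bounded Hessian and that $W\ge\theta W_0$ for some $\theta>0$. Put

$$Q=\mathbf v\cdot\mathbf b-\tfrac14|z|^2,\qquad H=W+\theta Q.$$

Then $H\ge\theta(W_0+Q)$, with equality on $\mathcal O$. The right side has Hessian at least $\mu'=\theta(\frac32-\sqrt2)>0$. For each $z_0\in\mathcal O$ and all $z$, therefore,

$$H(z)\ge H(z_0)+\nabla H(z_0)\cdot(z-z_0)+\tfrac12\mu'|z-z_0|^2.\tag{5.4}$$

In particular, $H$ is convex in a ball about $z_0$. If $z_1$ is close enough to $z_0$, the tangent plane at $z_1$ lies below $H$ everywhere. Inside the ball this follows from convexity. Outside it follows from (5.4), since the two tangent planes differ by $O(|z_1-z_0|)(1+|z-z_0|)$. Thus $H$ equals its convex envelope $H_c$ near $\mathcal O$.

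Now set $\widetilde W=H_c-\theta Q$. This function is invariant, equals $W$ near $\mathcal O$, and satisfies $\widetilde W\ge\theta W_0$. The sum $\widetilde W+\theta\,\mathbf v\cdot\mathbf b=H_c+\frac\theta4|z|^2$ has Hessian at least $\theta/2$. Finally, $H_c$ inherits the upper bound on second differences of $H$, as one sees by translating all the points of a convex combination by $\pm\delta z$. Hence $\widetilde W$ is admissible.

To define the Gibbs measure, write

$$\phi=\mathbf k\cdot\mathbf r+u,\qquad\mathbf b=\bar{\mathbf b}+\boldsymbol\beta,\qquad\bar z=(\mathbf k,\bar{\mathbf b}),\qquad\zeta=(\nabla u,\boldsymbol\beta).$$

Here $u$ and $\boldsymbol\beta$ are periodic with zero mean, $\nabla\cdot\boldsymbol\beta=0$, and we have dropped the constant in $\phi$. We integrate $e^{-F/T}$ over $\zeta$ and also over all $\bar z\in\mathbb R^6$. The system therefore chooses its own wavevector and flux. We retain Fourier modes below an arbitrary cutoff, and all our bounds are uniform in that cutoff.

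**Theorem.** *Let $W$ be admissible.*

*(a) There is a constant $S$, independent of $T$, such that $W(\bar z)\le(S+2)T$ with probability tending to one as $L\to\infty$. In particular, $|\mathbf k|=1+O(\sqrt T)$.*

*(b) Conditionally on any $\bar z$, and for all $\mathbf r$, $\mathbf r'$ and $L$,*

$$\left\langle\cos[\phi(\mathbf r)-\phi(\mathbf r')-\mathbf k\cdot(\mathbf r-\mathbf r')]\right\rangle\ge1-2\sigma^2,\tag{5.5}$$

*where*

$$\sigma^2=\frac TV\sum_{\mathbf q\ne0}\frac1{q^2(\mu+\kappa q^4)}\;\xrightarrow{L\to\infty}\;\frac T{4\sqrt2\,\pi\,\mu^{3/4}\kappa^{1/4}}.\tag{5.6}$$

*(c) Let $j$ be an integer, and let $h(z)$ be bounded with bounded gradient. Conditionally on any $\bar z$, the Fourier amplitude of $e^{ij\phi}h(z)$ at $j\mathbf k+\mathbf q$ has mean square $O(T/L)$, uniformly over the nonzero wavevectors $\mathbf q$ of the box.*

At low temperature, (a) and (b) give a Bragg peak at a nonzero wavevector. Part (c) shows that these observables have no peaks except at multiples of $\mathbf k$, so the state has not become a columnar phase or a crystal.

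*Proof.* Integration by parts gives $\int\nabla u\cdot\boldsymbol\beta=0$. Every allowed configuration therefore obeys

$$\int d^3r\,\mathbf v\cdot\mathbf b=V\,\mathbf k\cdot\bar{\mathbf b}.\tag{5.7}$$

In words, local deformations cannot change the net number of crossings between lines and layers. It follows that

$$F=\int d^3r\left[G(\bar z+\zeta)+\frac\kappa2|\nabla^2\zeta|^2\right]-\theta V\,\mathbf k\cdot\bar{\mathbf b}.\tag{5.8}$$

At fixed $\bar z$, the full nonlinear free energy is thus convex in $\zeta$, with Hessian at least $\int(\mu|\delta\zeta|^2+\kappa|\nabla^2\delta\zeta|^2)$.

Translation invariance gives $\langle u_{\mathbf q}\rangle=0$, and (2.6) then yields

$$\langle|u_{\mathbf q}|^2\rangle\le\frac T{Vq^2(\mu+\kappa q^4)}.\tag{5.9}$$

Hence $\langle u^2\rangle\le\sigma^2$ and $\langle[u(\mathbf r)-u(\mathbf r')]^2\rangle\le4\sigma^2$. The inequality $\cos t\ge1-t^2/2$ proves (b).

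For (c), the amplitude is $X=V^{-1}\int e^{-i\mathbf q\cdot\mathbf r}e^{iju}h(z)$. Its mean vanishes by translation invariance. The Schwarz inequality and the bound $\|\delta u\|_{L^2}\le(L/2\pi)\|\nabla\delta u\|_{L^2}$ give, for $L\ge1$,

$$|\delta X|\le\text{const}\;LV^{-1/2}\|\delta\zeta\|_{L^2}.$$

Applying (2.6) to the real and imaginary parts, we find $\langle|X|^2\rangle\le\text{const}\;TL^2/\mu V=O(T/L)$.

For (a), subtract $VW(\bar z)$ from (5.8). The term linear in $\zeta$ integrates to zero. By (5.2), the remainder lies between the two quadratic forms $\frac12\int(\mu|\zeta|^2+\kappa|\nabla^2\zeta|^2)$ and $\frac12\int(M|\zeta|^2+\kappa|\nabla^2\zeta|^2)$. The weight of $\bar z$ is therefore $e^{-VW(\bar z)/T}$ times a factor lying between two Gaussian integrals that do not depend on $\bar z$. Each wavevector carries three components, so the ratio of these integrals is at most $e^{SV}$, where

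$$S=\sup_{L\ge1}\frac3{2V}\sum_{\mathbf q\ne0}\log\frac{M+\kappa q^4}{\mu+\kappa q^4}<\infty.$$

Consequently,

$$\operatorname{Prob}[W(\bar z)>(S+2)T]\le e^{SV}\,\frac{e^{-(S+2)(V-1)}\int d^6\bar z\,e^{-W/T}}{e^{-V}\operatorname{vol}\{W<T\}}=O(e^{-V}).\tag{5.10}$$

This proves (a). ∎

The same proof allows additional quadratic gradient terms with constant coefficients, such as the chiral term $\mathbf b\cdot\nabla\times\mathbf b$, provided they subtract at most half of $\mu+\kappa q^4$. Only the constants change.

These results have limits. Sections 3 and 4 are harmonic in the host, so for zero or oblique flux they omit the anharmonic corrections of [16]. The theorem concerns the elastic energy (5.1), with continuous flux, unbroken lines, no defects in the layering, and the large-strain condition (5.2). It is not a theorem about particles or about the unmelted TGB phase.

Within this setting, rotational invariance destroys one-dimensional order only if a slowly varying rotation is an allowed deformation. Line conservation permits such a rotation in the melted TGB phase, and forbids it when the lines carry a net flux along the pitch axis.
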